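# Permanent ultra-sensitive vibrational resonance of almost full dimension in coupled Duffing oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li et al. observed ultra-sensitive vibrational resonance numerically in two coupled Duffing oscillators and concluded that it is transient. We prove that, for open sets of parameters of the same model, it is permanent. There is a fractal set of high-frequency amplitudes near each of which the long-time response jumps between any prescribed finite number of explicit levels. Each level is held, up to a small tolerance, on whole intervals. For a system started from rest, with an integer frequency ratio of at least three, this set can have Hausdorff dimension arbitrarily close to the maximum value one. For an arbitrary frequency ratio, an explicit condition on the damping gives positive dimension at arbitrarily small high-frequency amplitudes. The results also cover disturbances of the initial position, fractional frequencies and the second oscillator. In a finite observation window, the number of resonance peaks grows at least exponentially with the length of the window.

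**Keywords:** vibrational resonance, coupled oscillators, Hausdorff dimension, homoclinic tangency

**A chaotic transient ends, but it decides which regular motion follows. When regular motions of very different amplitudes coexist, the sensitivity of the transient can be inherited by the final response amplitude. We prove that this happens in a standard model of vibrational resonance. The effect can be so strong that a large gain in the precision of the excitation brings almost no gain in the predictability of the response.**

## 1. Introduction

In vibrational resonance, a fast excitation enhances the response of a nonlinear system to a slow one [1]. Daza, Wagemakers and Sanjuán found numerically that the enhancement can be extremely sensitive to the fast amplitude, and traced this to fractal structures in phase space [2]. Li et al. reported the effect in coupled Duffing oscillators, under disturbances of both the fast amplitude and the initial conditions [3]. Their first conclusion is that it belongs to the chaotic transient and gives way to conventional resonance at long times. The later review [4] shows numerical examples of both persisting and fading patterns. We know of no proof of the effect in either form.

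Much is known about a single Duffing oscillator. Melnikov's method gives its horseshoes and subharmonics [5, 6]. Fractal and Wada basin boundaries have been computed [7, 8], as have fractal patterns in parameter space [9] and basin volumes [10]. Simulations of weakly dissipative maps suggest that the effective dimension of basin boundaries approaches the full dimension as the damping decreases [11]. These results do not determine how the long-time response from one fixed initial state depends on the fast amplitude.

We answer that question for the model of [3] at weak forcing and coupling. Several ideas are borrowed. An unstable manifold that meets several basins forces a common boundary, as shown by Kennedy and Yorke [12]. Stretching paths across boxes is the usual method for topological horseshoes [13], and the area argument in Lemma 1 is a known device for area-contracting maps. The large hyperbolic sets come from Gorodetski's theorem [14], which builds on work of Duarte and has been applied to three-body problems [15]. Our contribution is to produce such sets together with resonant attractors, to connect them to the rest state, and to transfer their dimension to the response curve of the coupled system.

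Section 2 states the results for the two kinds of disturbance. Section 3 treats the damping and the observation time. Section 4 contains the proofs, and Section 5 lists the conclusions.

## 2. Permanent ultra-sensitive resonance under small disturbances

### 2.1. Disturbance of the high-frequency amplitude

The model of [3] is

$$
\begin{aligned}
\ddot x_1+2\gamma_1\dot x_1-\omega_1^2x_1+\beta_1x_1^3-2g_1x_2&=A\cos\omega t+B\cos\Omega t,\\
\ddot x_2+2\gamma_2\dot x_2-\omega_2^2x_2+\beta_2x_2^3-2g_2x_1&=B\cos\Omega t.
\end{aligned}\tag{1}
$$

The positive constants $\omega,\Omega,\omega_i,\beta_i$ are fixed, and $T=2\pi/\omega$. The response amplitude at frequency $\nu>0$ over the window $[0,t]$ is

$$
Q_i(\nu,t)=\frac{2}{At}\left|\int_0^t x_i(t')e^{-\mathrm i\nu t'}dt'\right|.\tag{2}
$$

The response levels come from the free oscillator $\ddot x-\omega_1^2x+\beta_1x^3=0$. Call an integer $m\ge1$ *admissible* if $\omega<\sqrt2\,m\omega_1$. The left well then contains an orbit of period $mT$,

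$$
\xi_m(t)=-\sqrt{2/\beta_1}\,\sigma_m\operatorname{dn}(\sigma_mt,\kappa_m),\qquad
\sigma_m=\frac{\omega_1}{\sqrt{2-\kappa_m^2}},\qquad \frac{2K_m}{\sigma_m}=mT.\tag{3}
$$

Here $K_m,K_m',E_m$ denote the usual complete elliptic integrals of modulus $\kappa_m$. By the Fourier series of dn, the amplitude of $\xi_m$ at frequency $\nu$ is

$$
a_m(\nu)=\sqrt{2/\beta_1}\;\frac{\omega}{m}\operatorname{sech}\frac{\nu K_m'}{\sigma_m}\tag{4}
$$

when $\nu$ is a multiple of $\omega/m$, and zero otherwise. Call $m=0$ admissible if $2\sqrt2\,\omega_1/\omega$ is not an integer, and put $\xi_0=-\omega_1/\sqrt{\beta_1}$ and $a_0=0$.

Fix any nonempty finite set $\mathcal M$ of admissible integers and any tolerance $\eta>0$. Let $s$ be the disturbed quantity, either $B$ or $x_1(0)$.

**Definition.** An *$m$-plateau* is an open interval of values of $s$ for each of which
$$\limsup_{t\to\infty}|x_1(t)-\xi_m(t-\tau)|<\eta/2$$
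for some $\tau$. The *sensitive set* $S$ consists of the values of $s$ every neighbourhood of which contains an $m$-plateau for every $m\in\mathcal M$.

On an $m$-plateau, Eq. (2) gives

$$
\limsup_{t\to\infty}|AQ_1(\nu,t)-a_m(\nu)|<\eta\qquad\text{for all }\nu>0.\tag{5}
$$

Thus, if $0,m\in\mathcal M$, arbitrarily small changes of $s$ near a point of $S$ change the long-time value of $Q_1$ by at least $(a_m(\nu)-2\eta)/A$.

**Theorem 1.** *Let $\Omega=k\omega$ with an integer $k\ge3$, let $\gamma_2>0$, and start from rest, $x_i(0)=\dot x_i(0)=0$. For every $\alpha\in(0,1)$ and $\varepsilon_0>0$ there is a nonempty open set of $(A,\gamma_1,g_1,g_2)\in(0,\varepsilon_0)^4$ on which the sensitive set for $s=B$ satisfies*
$$\dim_H\big(S\cap(0,\varepsilon_0)\big)>1-\alpha .$$

Since $S$ lies on a line, the limiting value one is optimal. For small $\Delta$, the amplitudes within $\Delta$ of $S$ occupy a length of at least $\Delta^{\alpha}$, because box dimension is at least Hausdorff dimension. In this sense the uncertainty exponent [16] can be arbitrarily small.

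The theorem allows the values $\omega=1$, $\Omega=10$, $\omega_i^2=0.8$, $\beta_i=0.7$ used in [3], for which every $m\ge0$ is admissible. Taking $\mathcal M=\{0,1,2,3\}$ and $\eta$ small gives permanent jumps at $\omega/3$, $\omega/2$, $\omega$, $2\omega$ and $3\omega$ simultaneously. Any other finite set of positive rational multiples of $\omega$ can be treated in the same way.

The second oscillator inherits the jumps. On the plateaus constructed below, if $\nu$ is not a multiple of $\Omega$, then for large $t$

$$
AQ_2(\nu,t)=\frac{2|g_2|\,\big[AQ_1(\nu,t)+O(|g_2|+|B|)\big]}{|2\omega_2^2-\nu^2+2\mathrm i\gamma_2\nu|}.\tag{6}
$$

### 2.2. Disturbance of the initial position

**Theorem 2.** *Under the assumptions of Theorem 1, let $s=x_1(0)$ vary while the other initial data remain zero. There is a nonempty open set of $(A,B,\gamma_1,g_1,g_2)\in(0,\varepsilon_0)^5$ on which $\dim_H\big(S\cap(-\varepsilon_0,\varepsilon_0)\big)>1-\alpha$.*

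## 3. Influence of the damping and the observation time

The parameters in Theorems 1 and 2 have $\gamma_1\ll A$. Positive dimension needs much less. Define

$$
G_m(\nu)=\sqrt{2/\beta_1}\,\pi\nu\operatorname{sech}\frac{\nu K_m'}{\sigma_m},\qquad
J_m=\frac{4\sigma_m^3}{3\beta_1}\big[(2-\kappa_m^2)E_m-2(1-\kappa_m^2)K_m\big],
$$

and $\rho_m=2J_m/G_m(\omega)$. As $m\to\infty$ these converge to

$$
G_\infty(\nu)=\sqrt{2/\beta_1}\,\pi\nu\operatorname{sech}\frac{\pi\nu}{2\omega_1},\qquad
J_\infty=\frac{4\omega_1^3}{3\beta_1},\qquad
\rho_\infty=\frac{8\omega_1^3\cosh(\pi\omega/2\omega_1)}{3\pi\omega\sqrt{2\beta_1}}.\tag{7}
$$

The numbers $\rho_m$ and $\rho_\infty$ are the classical Melnikov thresholds [5, 6].

**Theorem 3.** *Let $\Omega>0$ be arbitrary. Let $\rho$ exceed $\rho_\infty$ and every $\rho_m$ with $0\ne m\in\mathcal M$. For all sufficiently small $A>0$, with $\gamma_1=A/\rho$, there is $x_{10}=O(A)$ with the following property.*

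*Take any $\gamma_2>0$, any $B_0>0$, and any state $\zeta_0$ that the unforced, uncoupled second oscillator carries into a well. If $g_1,g_2$ are small enough and the two initial states are close enough to $(x_{10},0)$ and $\zeta_0$, then for $s=B$*
$$\dim_H\big(S\cap(-B_0,B_0)\big)>0 .$$
*The sensitive set for $s=x_1(0)$ likewise has positive dimension when $B$ is fixed and small enough.*

Equal damping coefficients and irrational frequency ratios are allowed here. A negative $B$ only reverses the phase of the fast signal. Since $\rho_m\to\rho_\infty$, the single condition $\rho>\rho_\infty$ permits arbitrarily many levels.

For $\omega=1$, $\omega_1^2=0.8$ and $\beta_1=0.7$, Eq. (7) gives $\rho_\infty\approx1.53$, or $\gamma_1\lesssim0.163$ at $A=0.25$. The simulations of [3] find chaos at $\gamma_1=0.11$ and regular motion from $0.16$ onward. This is only a comparison, since we have not shown that their parameters are small enough for the theorem.

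In all three settings, longer observation makes the response curve more irregular.

**Theorem 4.** *In the settings of Theorems 1–3, let $m,m'\in\mathcal M$ and $\nu>0$. There is $c_0>0$ such that, for all large $t$, at least $e^{c_0t}$ values $s_1<s_2<\cdots$ make $AQ_1(\nu,t)$ lie alternately within $2\eta$ of $a_m(\nu)$ and of $a_{m'}(\nu)$.*

## 4. Theoretical analysis

A *basic set* is a compact, transitive, locally maximal hyperbolic set of saddle type. We use three published results.

**(R1) Melnikov, Smale and Birkhoff** [6]. Under a periodic perturbation of size $\varepsilon$, the stable and unstable arcs that follow a separatrix loop stay $O(\varepsilon)$-close to it. Their separation is $\varepsilon$ times the Melnikov function times a nonvanishing factor, with a smooth $O(\varepsilon^2)$ remainder. A simple zero gives a transverse homoclinic point, and hence a basic set of positive entropy containing the saddle.

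**(R2) McCluskey and Manning** [17]. A basic set of a smooth surface diffeomorphism has Hausdorff dimension $d_u+d_s$, with $d_u,d_s\in[0,1]$. If $\lambda$ is the unstable expansion factor, $d_u$ is the zero of the strictly decreasing pressure function $d\mapsto P(-d\log\lambda)$. It depends continuously on the map.

**(R3) Gorodetski** ([14, Theorem 4]; local form in [15]). Suppose a smooth one-parameter family of area-preserving surface diffeomorphisms unfolds a quadratic homoclinic tangency of a fixed saddle with nonzero speed. For every $\alpha>0$, there are parameters arbitrarily near the tangency at which the continued saddle belongs to a basic set of Hausdorff dimension greater than $2-\alpha$.

### 4.1. From a basic set to the response curve

Write $z_n=(x_1,\dot x_1)(nT)$ and $\zeta_n=(x_2,\dot x_2)(nT)$. Let $\theta$ collect all coefficients and initial data except $s,\omega,\Omega$.

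Consider a reference point $(\theta_0,s_0)$ with $g_1=g_2=0$, at which either $B=0$ or $\Omega/\omega$ is an integer. There the two oscillators have independent period maps $f$ and $f_2$.

**Proposition.** *Assume the following at the reference point.*

- **(H1)** *$f$ has a basic set $\Lambda$ with $d_u>0$ that contains a fixed point $p$.*
- **(H2)** *For each $m\in\mathcal M$, the first oscillator has a linearly stable periodic solution within $\eta/4$ of a time shift of $\xi_m$, and its basin meets $W^u(p)$.*
- **(H3)** *$z_n\to p$, and the sequence $\partial_sz_n$ is unbounded.*
- **(H4)** *$\zeta_n$ tends to a linearly stable fixed point of $f_2$.*

*Let $0<d<d_u$, and let $I_0$ be an open interval containing $s_0$. For every $\theta$ near $\theta_0$, we have $\dim_H(S\cap I_0)\ge d$, and the conclusion of Theorem 4 holds.*

*Proof.* Let $F_n$ advance Eq. (1) from time $nT$ to $(n+1)T$. On compact sets, $F_n\to f\times f_2$ in $C^1$ as $(\theta,s)\to(\theta_0,s_0)$, and $\partial_sF_n$ is bounded. Both statements are uniform in $n$. We call $|\theta-\theta_0|+|s-s_0|$ the *perturbation*.

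All orbits used below have $z_n$ in a fixed compact set. By (H4), for a small perturbation, $\zeta_n$ therefore enters and stays in a ball on which $Df_2$ has norm less than one, in a suitable norm.

*Step 1: boxes.* At each $y\in\Lambda$, take linear coordinates $(u,v)$ along the unstable and stable directions, scaled by an adapted metric. Then $Df$ expands $u$ by $\lambda(y)>1$ and contracts $v$, uniformly in $y$. Use the norm $\max(|u|,|v|)$, and let $R_y$ be the closed box of radius $r$ about $y$.

A path *spans* $R_y$ if it lies in $R_y$ and joins the sides $u=\pm r$. A *link* is a pair $y,y'\in\Lambda$ with $|f(y)-y'|\le cr$. For a fixed small $c>0$ and all small $r$ we have:

> **(S)** If $\Gamma$ spans $R_y$, $(y,y')$ is a link, and a continuous path $\Gamma'$ satisfies $|\Gamma'-f\circ\Gamma|\le cr$, then a subpath of $\Gamma'$ spans $R_{y'}$.

Indeed, in the coordinates at $y'$, the path $\Gamma'$ differs from the linear image of $\Gamma$ by $O(cr)+o(r)$. So it has $|v|<r$ throughout, and its ends lie beyond opposite sides $u=\pm r$.

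Put $P=P(-d\log\lambda)$, which is positive by (R2). Let $D_n=\max(\|\partial_sz_n\|,\|\partial_s\zeta_n\|,C_1)$. If $z_n\in R_y$ and $z_{n+1}\in R_{y'}$ for a link, the chain rule gives

$$
D_{n+1}\le e^{P/8}\lambda(y)D_n.\tag{8}
$$

This requires $r$ and the perturbation to be small, and $C_1$ to be large enough to absorb $\partial_sF_n$.

*Step 2: many return chains.* Let $\lambda_n(y)=\prod_{j<n}\lambda(f^jy)$. By the definition of pressure, there is $\delta_1>0$ such that, for arbitrarily large $n$, some $(n,\delta_1)$-separated set $Y\subset\Lambda$ satisfies
$$\sum_{y\in Y}\lambda_n(y)^{-d}\ge e^{nP/2}.$$
The integer $\lceil\log\lambda_n\rceil$ takes $O(n)$ values. Grouping by this value gives $\ell$ points of $Y$ and a number $L_0$ such that $\lambda_n\le L_0$ at these points and $\ell L_0^{-d}\ge e^{nP/3}$.

Fix $r$ so small that the boxes have diameter less than $\delta_1/3$. By transitivity and compactness, every point of $\Lambda$ is joined to $p$, and from $p$, by a bounded number of links. Repeating $p$ makes this number a constant $n_0$, independent of $n$.

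The $\ell$ orbit segments thus extend to chains from $p$ to $p$ with $N=n+2n_0$ links. Along each chain, the product of the factors in (8) is at most
$$L=L_0\,e^{NP/8}(\max\lambda)^{2n_0}.$$
Since $d\le1$ and $1/8<1/3$, we can fix $n$ so large that

$$
\ell\ge L^d.\tag{9}
$$

*Step 3: exits to the plateaus.* The points whose whole backward orbit lies in $R_p$ form the local unstable manifold, a graph over $u$. By (H2) and backward iteration, this graph contains a point $q_m$ of each basin. Choose an open disc $O_m$ about $q_m$ whose closure lies in that basin.

For a small perturbation, an orbit that enters $O_m$ reaches a small contracting neighbourhood of the periodic orbit within a bounded time, and stays there. The corresponding $s$ lies in an $m$-plateau, because entering $O_m$ is an open condition.

Suppose $s\mapsto z_n(s)$ spans $R_p$ on an interval $I$. Apply (S) $n_2$ times with $y=y'=p$. We get a spanning path whose points have spent the last $n_2$ periods in $R_p$. By compactness, this path is as close as we wish to the local unstable manifold if $n_2$ is large and the perturbation is small. A point of the path with the same $u$ as $q_m$ then lies in $O_m$. Hence $I$ meets an $m$-plateau for every $m\in\mathcal M$.

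*Step 4: a first spanning interval.* Take $\theta=\theta_0$, and write $\partial_sz_n=(u_n',v_n')$ in the coordinates at $p$. While $z_n\in R_p$, this vector evolves by $Df(p)$, with an error of at most $\kappa\max(|u_n'|,|v_n'|)+C$. Here $\kappa$ is small with $r$ and the perturbation. For large $C_2$, the region

$$
|u'|>\max(|v'|,C_2)\tag{10}
$$

is therefore invariant, and $|u'|$ grows geometrically in it. A sequence that never enters (10) is bounded, because $v'$ is contracted.

By (H3), there is thus a time $n_1$ at which (10) holds at $s_0$, and from which on $z_n(s_0)$ is interior to $R_p$. Choose a small closed interval $I\subset I_0$ centred at $s_0$ on which $z_{n_1}$ is interior to $R_p$ and satisfies (10).

Let $I_n$ be the component of $s_0$ in $\{s\in I:z_j(s)\in R_p\text{ for }n_1\le j\le n\}$. On $I_n$, the coordinate $u(z_n)$ is monotone, and its slope grows geometrically with $n$. For large $n$, the ends of $I_n$ are therefore interior to $I$.

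At either end, some $z_j$ with $n_1<j\le n$ lies on $\partial R_p$. It has $|v|<r$, so $|u|=r$. Its image is then outside $R_p$, which forces $j=n$. By monotonicity, $z_n$ spans $R_p$ on $I_n$. One more use of (S) gives a spanning interval at time $n_*=n+1$ for every $\theta$ near $\theta_0$.

*Step 5: dimension.* Apply (S) along the $\ell$ chains repeatedly. This gives a tree of nested compact intervals. Each interval of level $j$ spans $R_p$ at time $n_*+jN$ and has $\ell$ children.

By (8), $|\partial_sz_n|\le CL^j$ on a level-$j$ interval at time $n_*+jN$. After enlarging $C$, this also holds for the next $N$ periods. During those periods, orbits from two different children are at some time at least $\delta_1/3$ apart. By the mean value theorem, the children are separated by at least $c_1L^{-j}$, with $c_1>0$ independent of $j$.

Give each level-$j$ interval the mass $\ell^{-j}$, and assign to each infinite branch the left end of its intersection. This defines a probability measure without atoms. A set of diameter less than $c_1L^{-j}$ meets at most one interval of level $j+1$. By (9), every set therefore has mass at most a constant times the $d$-th power of its diameter.

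Different branches have disjoint intersections, so all but countably many intersections are single points. By Step 3, these points belong to $S$. The mass distribution principle gives $\dim_H(S\cap I_0)\ge d$.

*Step 6: finite windows.* By Step 3, each of the $\ell^j$ intervals of level $j$ contains, for each $m$, a parameter whose solution is within $\eta/2$ of a shift of $\xi_m$ after time $C+jNT$. These solutions are uniformly bounded. Hence
$$|AQ_1(\nu,t)-a_m(\nu)|\le\eta+C'(1+j)/t.$$
Take $j=\lfloor c't\rfloor$ with $c'>0$ small, and choose $m$ and $m'$ alternately in consecutive intervals. This gives the conclusion of Theorem 4. ∎

### 4.2. Resonant attractors and their basins

Consider the uncoupled first oscillator with $(A,B,\gamma_1)=\varepsilon(1,b,\delta)$, where $b=0$ unless $\Omega/\omega$ is an integer. Let $p$ be the saddle of $f$ near the origin.

The work done by the forcing and damping along $\xi_m(t-\tau)$ over one period is $\varepsilon M_m(\tau)$. From (4) and $\int_0^{mT}\dot\xi_m^2\,dt=J_m$,

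$$
M_m(\tau)=-G_m(\omega)\sin\omega\tau-bG_m(\Omega)\sin\Omega\tau-2\delta J_m.\tag{11}
$$

For $m=\infty$, this is the Melnikov function of the left separatrix loop.

**Lemma 1.** *Suppose that at $(b_0,\delta_0)$, with $\delta_0\ge0$, the function $M_\infty$ and each $M_m$ with $0\neq m\in\mathcal M$ have a zero of negative slope. For all $(\varepsilon,b,\delta)$ near $(0,b_0,\delta_0)$ with $\varepsilon,\delta>0$, the saddle $p$ has a transverse homoclinic point and (H2) holds.*

*Proof.* The homoclinic point comes from (R1).

For $m\ge1$, use the energy $H$ and the time $\tau$ at the leftmost turning point as coordinates. Let $H_m$ be the energy of $\xi_m$. The return map is
$$
H'=H+\varepsilon M_m(\tau)+O(\varepsilon|H-H_m|+\varepsilon^2),\qquad \tau'=\tau+\mathcal T(H)+O(\varepsilon),
$$
where the free period satisfies $\mathcal T'>0$ inside the well [6]. Apply the implicit function theorem to the equations $(H'-H)/\varepsilon=0$ and $\tau'-\tau=mT$. This gives a periodic solution near a shift of $\xi_m$.

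Its characteristic polynomial equals $-\varepsilon M_m'\mathcal T'+O(\varepsilon^2)>0$ at $1$, and $4+o(1)>0$ at $-1$. The product of its multipliers is $e^{-2\gamma_1mT}<1$. Both multipliers therefore lie inside the unit circle.

For $m=0$, the free multipliers $e^{\pm\mathrm i\sqrt2\omega_1T}$ are not real, by admissibility. The equilibrium continues to a periodic solution with nonreal multipliers of modulus $e^{-\gamma_1T}<1$.

Let $o$ be a point of one of these orbits. Put $F=f^{\max(m,1)}$, and take a small disc $O$ about $o$, inside its basin, with $F(O)\subset O$. The map $F$ is a diffeomorphism of the plane, since the energy grows at most exponentially in either time direction. It contracts area by a constant factor. The increasing union $\bigcup_nF^{-n}(O)$ is thus connected and has infinite area.

The arcs of $W^u(p)$ and $W^s(p)$ between $p$ and the homoclinic point form a closed curve. By (R1), this curve is uniformly close to the left loop, so it winds once around $o$. The union above is connected, unbounded and contains $o$, so it meets the curve. A basin cannot meet $W^s(p)$, so it meets $W^u(p)$. ∎

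### 4.3. A tangency compatible with the rest state

**Lemma 2.** *Let $\gamma_1=0$ and $\Omega=k\omega$ with $k\ge3$. There are $b_*>0$ and smooth positive functions $\varepsilon_n(b)\to0$, defined on a fixed interval about $b_*$, such that the following hold for large $n$.*

1. *At $(A,B)=\varepsilon_n(b)(1,b)$, the origin lies on $W^s(p)$. It crosses $W^s(p)$ with nonzero speed when $B$ alone, or $x_1(0)$ alone, is varied.*
2. *Along this curve of parameters, $f$ unfolds a quadratic homoclinic tangency of $p$ with nonzero speed, at a value $b_n\to b_*$.*

*Proof.* The Melnikov function of the right loop is
$$
M(\tau,b)=\sin\omega\tau\,\big[G_\infty(\omega)+bG_\infty(\Omega)\,U_{k-1}(\cos\omega\tau)\big],
$$
where $U_{k-1}$ is the Chebyshev polynomial of the second kind. Its $k-1\ge2$ roots are simple and lie in $(-1,1)$. Between the two largest, it has a negative nondegenerate minimum, at a point $\cos\omega\tau_*$. Choose $b_*>0$ so that the bracket vanishes there. Then

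$$
M=M_\tau=0,\qquad M_{\tau\tau}\ne0,\qquad M_b\ne0\qquad\text{at }(\tau_*,b_*).\tag{12}
$$

At $\tau=0$ we have $M=M_b=0$ and $M_\tau>0$ for every $b\ge0$.

Let $w^u,w^s$ be the analytic parametrizations of $W^u(p),W^s(p)$ that linearize $f$ on these curves. Normalize them so that their tangent vectors at $p$ have first component $1/2$. They depend analytically on $(A,B)$. In the local coordinates $(u,v)\mapsto w^u(u)+w^s(v)-p$, both axes are invariant, and

$$
f(u,v)=\big(u\,[\mu+v\varphi(u,v)],\;v\,\psi(u,v)\big).\tag{13}
$$

Here $\mu=\mu_0+O(\varepsilon)$ with $\mu_0=e^{\omega_1T}$, and $|\psi|\le\psi_0<1$ on a small complex polydisc.

At $\varepsilon=0$, the point $(u,0)$ with $u>0$ reaches the tip of the right loop at time $\tau(u)=\text{const}-\omega_1^{-1}\log u$. By (R1), over any compact interval of small positive $u$, a piece of $W^s(p)$ is the graph

$$
v=\varepsilon\big[\vartheta(u)M(\tau(u),b)+\varepsilon R(u,\varepsilon,b)\big],\tag{14}
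$$

with $\vartheta\neq0$ and $R$ smooth. Fix a small $u_*>0$ such that $\tau(u_*)$ is a multiple of $T$.

Solving the linearized equation gives $p=(-\varepsilon\chi(b),0)+O(\varepsilon^2)$, where
$$\chi(b)=\frac1{\omega_1^2+\omega^2}+\frac b{\omega_1^2+\Omega^2}.$$
The rest state therefore has coordinates $u_0=\varepsilon\chi(b)+O(\varepsilon^2)$ and $v_0=O(\varepsilon)$.

Put $\varepsilon=h\mu_0^{-n}$, with $(h,b)$ in a small complex neighbourhood of $(u_*/\chi(b_*),b_*)$. Induction in (13) shows that the first $n$ iterates stay in the polydisc, with
$$
|v_j|\le C|\varepsilon|\psi_0^j,\qquad u_j=u_0\mu^j\prod_{i<j}\big(1+O(v_i)\big).
$$
Since $n\varepsilon\to0$, we get $u_n\to h\chi(b)$ and $v_n/\varepsilon\to0$ uniformly. By Cauchy's estimates, the derivatives in $(h,b)$ also converge.

The condition that $(u_n,v_n)$ lies on (14), divided by $\varepsilon$, is thus an equation $\Psi_n(h,b)=0$, where
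$$
\Psi_n\to\vartheta(h\chi)\,M(\tau(h\chi),b)
$$
with all derivatives. The limit vanishes on the curve $h\chi(b)=u_*$. There its partial derivatives in $h$ and $b$ are $\vartheta M_\tau\tau'\chi$ and $\vartheta M_\tau\tau'h\chi'$, and both are nonzero.

The first derivative gives solutions $h_n(b)\to u_*/\chi(b)$ by the implicit function theorem. Set $\varepsilon_n=h_n\mu_0^{-n}$. The second derivative gives the crossing in $B$ at fixed $A$. An initial position $\varepsilon x$ replaces $\chi$ by $\chi+x$, which gives the crossing in $x_1(0)$. This proves part 1.

Along $\varepsilon=\varepsilon_n(b)$, the bracket in (14) is a function $Z_n(u,b)$ that converges to $\vartheta M$ with all derivatives. Take a small $u$ with $\tau(u)\equiv\tau_*\pmod T$. By (12), the limiting system $Z=Z_u=0$ has a solution at $(u,b_*)$, with Jacobian $-Z_bZ_{uu}\neq0$. The solution persists for large $n$, with $Z_{uu}\ne0$ and $Z_b\neq0$. Since $v=0$ is the unstable manifold, this proves part 2. ∎

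### 4.4. Proofs of the theorems

*Theorems 1 and 2.* We first check (H4) for the rest state and small $B\ne0$. Let $\lambda_+=-\gamma_2+\sqrt{\gamma_2^2+\omega_2^2}$. The signed distance from the origin to the local stable manifold of the saddle of $f_2$ vanishes at $B=0$. By the linearized equation, its derivative in $B$ is a nonzero multiple of
$$\int_0^\infty e^{-\lambda_+t}\cos\Omega t\,dt=\frac{\lambda_+}{\lambda_+^2+\Omega^2}\ne0 .$$
The orbit therefore leaves a fixed small neighbourhood of the saddle. As $B\to0$, it does so arbitrarily near a compact part of the unforced unstable manifold, away from the saddle. That part has negative energy and lies in the basins of the two wells. This gives (H4).

Lemma 1 applies at $(b_0,\delta_0)=(b_*,0)$, because every function (11) then has a zero of negative slope at $\tau=0$. Fix $n$ in Lemma 2 so large that Lemma 1 and (H4) apply near the tangency, with $A,B<\varepsilon_0$.

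By (R3), some point of this parameter curve, close to the tangency, has a basic set containing $p$ of dimension greater than $2-\alpha$. By (R2), $d_u>1-\alpha$. The rest state lies on $W^s(p)$ at this point, as it does along the whole curve.

Now make $\gamma_1$ positive and sufficiently small. Since the crossing in $B$ has nonzero speed, a small adjustment of $B$ keeps the rest state on $W^s(p)$, and both crossing speeds remain nonzero. The basic set persists with $d_u>1-\alpha$, which gives (H1). Lemma 1 gives (H2).

Coordinates of the form (13) also exist for $\gamma_1>0$. In them, $u(z_j(s))$ has a simple zero at $s_0$ for large $j$. Its derivative is multiplied by $\mu+o(1)$ in each later period, which gives (H3).

Apply the Proposition with $1-\alpha<d<d_u$. The resulting neighbourhood of $\theta_0$ contains an open set of parameters with $g_1,g_2>0$. ∎

*Theorem 3.* Take $b=0$ and $\delta=1/\rho$. The functions (11) have zeros of negative slope because $\rho>\rho_m$ and $\rho>\rho_\infty$. Lemma 1, (R1) and (R2) give (H1) and (H2). Condition (H4) is assumed.

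For small $A$, the local stable manifold of $p$ meets the line $\dot x_1=0$ at a point $x_{10}=O(A)$. The solution from this point stays $O(A)$ and tends to the saddle orbit. As $A\to0$, the coefficients of the equation for $y=\partial_sx_1$ therefore converge uniformly in $t\geq0$. The limiting solutions are
$$
y=\frac{\cosh\omega_1t-\cos\Omega t}{\omega_1^2+\Omega^2}\quad(s=B),\qquad y=\cosh\omega_1t\quad(s=x_1(0)).
$$
Both enter the region (10), whose constant can be chosen independently of small $A$. The true derivatives therefore enter it too, and they are unbounded. This is (H3), and the Proposition applies. ∎

*Theorem 4.* This is the last assertion of the Proposition, whose hypotheses have now been verified in each setting. ∎

*Equation (6).* Let $X(t)$ be the $2\pi/\Omega$-periodic solution of the uncoupled second oscillator in the well reached by $x_2$. It lies within $O(|B|)$ of the bottom of the well. By contraction, $y=x_2-X$ is eventually $O(|g_2|)$, so
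$$\ddot y+2\gamma_2\dot y+2\omega_2^2y=2g_2x_1+O\big(|g_2|(|g_2|+|B|)\big).$$
Multiply by $e^{-\mathrm i\nu t}$ and average. Since $X$ has no component at $\nu$, Eq. (6) follows. ∎

## 5. Conclusions

For the coupled system (1), we have proved the following.

(1) Ultra-sensitive vibrational resonance is permanent on open sets of parameters. The end of the chaotic transient does not, in general, restore a conventional response curve.

(2) The sensitive set can have dimension arbitrarily close to one. This holds for disturbances of the fast amplitude from rest and for disturbances of the initial position.

(3) Any finite collection of the admissible levels (4) can occur near every point of this set. The jumps appear at fractional frequencies and in the second oscillator.

(4) For weak forcing and coupling, $A/\gamma_1>\rho_\infty$ suffices for a sensitive set of positive dimension from suitable initial states. The frequency ratio is arbitrary, and the fast amplitude can be arbitrarily small.

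(5) The number of peaks grows at least exponentially with the observation time.

The smallness bounds on $A$, $g_1$ and $g_2$ are not explicit, so the theorems do not decide the long-time behaviour at the particular values simulated in [3]. We have also not shown that the damping condition is necessary, or estimated the widths of the resonant plateaus.
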